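\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}

\title{Osgood's condition for the stochastic wave equation:\\
growth in the sublinear regime, non-uniqueness and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the size of the solution to the one-dimensional wave equation with multiplicative space-time white noise $\rho(u)\dot W$ follows the ordinary differential equation $\dot z=|\rho(z)|$. For sublinear $\rho$, this gives matching upper and lower bounds on the growth of the solution and of its moments. It also gives two necessary and sufficient tests, under monotonicity and doubling assumptions on $\rho$. A nonzero solution starts from zero data if and only if $\int_0\ud z/|\rho(z)|<\infty$. Nonzero solutions blow up, and do so almost surely, if and only if $\int^\infty\ud z/|\rho(z)|<\infty$. In particular, for $\rho(u)=|u|^\gamma$, uniqueness fails for every $\gamma<1$ and blow-up occurs for every $\gamma>1$. The latter answers a question of Mueller and Richards.
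\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \textit{stochastic wave equation} (SWE)
\begin{align}\label{E:SWE}
\begin{cases}
\partial_t^2u(t,x)=\partial_x^2u(t,x)+\rho(u(t,x))\dot W(t,x), & t>0,\ x\in\R,\\
u(0,\cdot)=\mu_0,\quad \partial_tu(0,\cdot)=\mu_1,
\end{cases}
\end{align}
where $\dot W$ is space-time white noise. The equation is well posed for Lipschitz $\rho$ \cite{Wal86}, and its moments grow exponentially for linear $\rho$ \cite{CD15}. Zeldovich \textit{et al.}~\cite{ZMRS87} predicted that a nonlinearity of slower growth smooths the high peaks of a field in a random medium. Chen and Xia~\cite{CX23} made this quantitative for heat and wave equations. For concave sublinear $\rho$ and constant initial position, their estimate for~\eqref{E:SWE} reads
\begin{align}\label{E:CX}
\|u(t,x)\|_p\le Cz,\qquad\text{where $z$ solves}\quad z/\rho(z)=C\sqrt p\,t .
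\end{align}
They prove no lower bounds, and they show that the heat analogue of~\eqref{E:CX} is not always sharp. They also observe that their basic inequality cannot decide whether a solution with zero data stays at zero.

What is missing is a way to prove that the noise makes a typical solution large. Equation~\eqref{E:SWE} has no comparison principle and does not preserve positivity. The same difficulty lies behind two older questions.

The first is uniqueness. For the heat equation with $\rho(u)=|u|^\gamma$, uniqueness fails for $\gamma<3/4$ \cite{MMP14} and holds for $3/4\le\gamma\le1$ \cite{MP11,LXY26}. What is the threshold for waves?

The second is blow-up. For the heat equation on an interval, the critical exponent is $\gamma=3/2$ \cite{Mue00,Sal25}. For~\eqref{E:SWE}, Mueller~\cite{Mue97} proved global existence when $\rho$ grows like $u(\log u)^\beta$ with $\beta<1/2$. Mueller and Richards~\cite{MR14} asked whether a superlinear noise coefficient can cause blow-up.

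As a first step towards both questions, Gomez \textit{et al.}~\cite{GLMNS17} studied the ordinary equation $\ddot X=|X|^\gamma\dot B$. They found non-uniqueness at the origin for $\gamma<1$ and blow-up for $\gamma>1$. To our knowledge, neither phenomenon has been established for~\eqref{E:SWE}. We settle the questions of growth, uniqueness and blow-up with one estimate.

\medskip
We now fix the setting. Throughout, $\mu_0$ is locally $1/2$-H\"older continuous and $\mu_1$ is locally bounded. Let $\calJ_0$ be the solution of~\eqref{E:SWE} with $\rho\equiv0$. A \textit{solution} is a continuous random field, adapted to a filtration for which $W$ is a white noise, such that
\begin{align}\label{E:Mild}
u(t,x)=\calJ_0(t,x)+\frac12\iint_{\Delta(t,x)}\rho(u(s,y))\,W(\ud s,\ud y).
\end{align}
Here $\Delta(t,x)=\{(s,y):s\ge0,\ |y-x|\le t-s\}$ is the backward cone with apex $(t,x)$. We write
\[
\Delta(t)=\Delta(t,0),\qquad u^*(t)=\max_{\Delta(t)}|u| .
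\]

\begin{hypothesis}\label{H:rho}
The function $\rho$ is continuous. There are $K\ge1$ and a continuous nondecreasing function $\phi:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, such that
\begin{align}\label{E:Comp}
K^{-1}\phi(|z|)\le|\rho(z)|\le K\phi(|z|),\qquad z\in\R .
\end{align}
Moreover, one of the following conditions holds:
\begin{enumerate}
\item[(S)] $\phi(z)/z$ is nonincreasing on $(0,\infty)$;
\item[(B)] $\phi(z)/z$ is nondecreasing on $[1,\infty)$, and $\sup_{z>0}\phi(2z)/\phi(z)<\infty$.
\end{enumerate}
\end{hypothesis}

Every concave $\phi$ satisfies (S). Our first result says that $u$ climbs from one level to another in the time taken by the equation $\dot z=\phi(z)$.

\begin{theorem}[Growth]\label{T:Growth}
Assume Hypothesis~\ref{H:rho} with (S). Let $\rho$ be globally Lipschitz, $\mu_0\equiv\epsilon>0$ and $\mu_1\equiv0$.
\begin{enumerate}[(i)]
\item For every $\delta\in(0,1)$ there is a constant $C$, depending only on $\delta$ and $K$, such that
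\begin{align}\label{E:Hit}
\P\left(u^*\Big(C\int_\epsilon^Z\frac{\ud z}{\phi(z)}\Big)\ge Z\right)\ge1-\delta\qquad\text{for all }Z\ge2\epsilon .
\end{align}
\item Let $\epsilon=1$ and $\Phi(z)=\int_1^z\ud y/\phi(y)$. For all $p>1$ and $\delta\in(0,1)$ there is a constant $C$ such that, for all large $t$ and all $x$,
\[
t/C\le\Phi\big(\|u(t,x)\|_p\big)\le Ct
\qquad\text{and}\qquad
\P\big(t/C\le\Phi(u^*(t))\le Ct\big)\ge1-\delta .
\]
\end{enumerate}
\end{theorem}

The constant in~\eqref{E:Hit} depends neither on $\epsilon$ nor on the Lipschitz constant of $\rho$. We can therefore let $\epsilon\to0$.

\begin{theorem}[Uniqueness]\label{T:Unique}
Assume Hypothesis~\ref{H:rho} with (S), and let $\phi(0)=0$.
\begin{enumerate}[(i)]
\item If $\int_0^1\ud z/\phi(z)=\infty$, then $u\equiv0$ is the only solution with zero data. If in addition $|\rho(z)-\rho(z')|\le K\phi(|z-z'|)$ for all $z,z'$, then pathwise uniqueness holds for all data.
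\item If $\int_0^1\ud z/\phi(z)<\infty$, then some probability space carries a solution with zero data such that, almost surely, $\max_{\Delta(t,x)}|u|>0$ for all $t>0$ and $x\in\R$. Hence both uniqueness in law and pathwise uniqueness fail.
\end{enumerate}
\end{theorem}

For locally Lipschitz $\rho$, let $u_M$ be the solution with coefficient $\rho((-M)\vee z\wedge M)$. If $u_M^*(t)<M$, then $u_{M'}=u_M$ on $\Delta(t)$ for all $M'\ge M$. The \textit{blow-up time} is
\[
T_*=\sup\{t\ge0:\ u_M^*(t)<M\text{ for some }M\in\mathbb N\}.
\]

\begin{theorem}[Blow-up]\label{T:Blow}
Assume Hypothesis~\ref{H:rho} with (B), and let $\rho$ be locally Lipschitz.
\begin{enumerate}[(i)]
\item If $\int_1^\infty\ud z/\phi(z)=\infty$, then $T_*=\infty$ almost surely.
\item If $\int_1^\infty\ud z/\phi(z)<\infty$ and $\calJ_0\not\equiv0$, then $T_*<\infty$ almost surely.
\end{enumerate}
\end{theorem}

Section~\ref{S:Remark} discusses these results and the idea behind them. Section~\ref{SS:Lemmas} states the technical lemmas. The three theorems are proved in Sections~\ref{SS:Growth}--\ref{SS:Blow}, and the lemmas in Section~\ref{SS:LemmaProofs}. Section~\ref{S:Examples} contains examples.

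\section{Remarks and strategy of the proof}\label{S:Remark}

\paragraph{Smoothing intermittency}
If $\phi(z)\asymp z^\alpha$ at infinity with $\alpha<1$, then all norms $\|u(t,x)\|_p$ have the same order $t^{1/(1-\alpha)}$; see Section~\ref{S:Examples}. So~\eqref{E:CX} is sharp in $t$, and ratios of moments show no intermittency at all. For the heat equation with $\rho(u)=\sqrt u$, by contrast, the $p$-th moment has order $t^{(p-1)/2}$ \cite{HWXZ24}. When $\rho$ is close to linear, \eqref{E:CX} is not sharp, and Theorem~\ref{T:Growth} supplies the correct rate.

\paragraph{Earlier work}
Millet and Sanz-Sol\'e~\cite{MS21} extended Mueller's global existence theorem to wider classes of coefficients with logarithmic corrections. Foondun and Nualart~\cite{FN22} proved blow-up caused by a superlinear drift, with a bounded noise coefficient. Han~\cite{Han24} proved weak well-posedness for a class of H\"older coefficients that are bounded away from zero.

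The upper bounds in this paper use familiar tools: the concavity argument of~\cite{CX23} and a second-order form of Bihari's inequality~\cite{Bih56}. The main contribution is the three lower bounds, which are Theorems~\ref{T:Growth}(i), \ref{T:Unique}(ii) and~\ref{T:Blow}(ii).

\paragraph{Scope}
The lower bounds use space-time white noise in one dimension. We do not treat the colored noises of~\cite{CX23} or higher dimensions. Nor do we determine the sharp dependence on $p$ in Theorem~\ref{T:Growth}(ii).

\paragraph{Proof strategy}
We use characteristic coordinates $(a,b)$, as in~\cite{Wal86,CN88}, and treat $b$ as time. The increments of the profile $a\mapsto u$ are then martingales. Noise at a point $a$ adds to the profile a small step located at $a$.

A martingale in dimension one can tend to zero, while Brownian motion in high dimension escapes to infinity. Transience is also the mechanism in~\cite{GLMNS17}. We look for a Hilbert norm in which the profile behaves like a Brownian motion of arbitrarily high dimension. We take a version of the critical norm $H^{1/2}$ that gives equal weight to $N$ dyadic scales. A step has squared norm of order $N$, so the It\^o drift of the squared norm carries a factor $N$.

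The martingale part could be just as large. This would happen if the noise were concentrated where the profile already looks like a step on many scales. But a profile that looks like a step on a coarse scale is large on a set of that scale. Since $|\rho(u)|$ is comparable to an increasing function of $|u|$, the noise is then spread over that set. Lemma~\ref{L:Key}, which is in the spirit of the John--Nirenberg inequality~\cite{JN61}, turns this into a bound with $\log N$ in place of $N$.

The effective dimension is thus at least of order $N/\log N$. Negative powers of the norm are supermartingales, and the norm keeps pace with the accumulated quadratic variation. The latter then grows at the rate given by $\dot z=\phi(z)$.

\section{Proof of the main results}\label{S:Main}

\subsection{Technical lemmas}\label{SS:Lemmas}

Set
\[
a=(t+x)/\sqrt8,\qquad b=(t-x)/\sqrt8,\qquad U(a,b)=u(t,x)\quad\text{for }a+b\ge0 .
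\]
In these coordinates $B=W/2$ is a standard white noise. Let $(\calG_b)$ be the usual augmentation of the filtration generated by the noise in $\{b'\le b\}$. The first lemma collects standard facts.

\begin{lemma}\label{L:Basic}
Let $\rho$ be globally Lipschitz. It may also depend continuously on $t$, with locally bounded Lipschitz constant.
\begin{enumerate}[(i)]
\item $U$ is $(\calG_b)$-adapted and locally H\"older continuous of every order below $1/2$.
\item For $a_1<a_2$ and $b_0\ge-a_1$, the process $U(a_2,b)-U(a_1,b)$, $b\ge b_0$, differs from its value at $b_0$ by
$\int_{b_0}^b\int_{a_1}^{a_2}\rho(U)\,\ud B$. This is a Walsh integral with respect to $(\calG_b)$.
\item For $p>1$,
$\big\|\max_{\Delta(t,x)}|u-\calJ_0|\big\|_p\le\big(\tfrac p{p-1}\big)^2\|u(t,x)-\calJ_0(t,x)\|_p$.
\item Suppose that two coefficients agree on $\{|z|\le M(t)\}$, with $M$ continuous. Almost surely, if one of the two solutions satisfies $|u|<M(t)$ on a given backward cone, then the solutions coincide on that cone.
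\end{enumerate}
\end{lemma}

Under Hypothesis~\ref{H:rho} there are $r\ge2$ and $D\ge1$ such that
\begin{align}\label{E:Doubling}
\phi(\theta z)^2\le D\theta^r\phi(z)^2,\qquad\theta\ge1,\ z>0 .
\end{align}
Under (S) we take $r=2$, $D=e$ and $\kappa=1$. Under (B) we take $\kappa=1/r$, and we enlarge $D$ when needed. A positive function $w$ on $\R$ is \textit{moderate} if $w(y)\le Dw(y')$ whenever $|y-y'|\le1$. We write $\langle v\rangle_I$ for the average of $v$ over $I$.

\begin{definition}\label{D:Energy}
Fix an integer $N\ge2$ and a moderate integrable weight $w$. Let $\mathcal I$ be the family of intervals $I=[(k-1)2^{-j},(k+1)2^{-j})$ with $j\ge1$ and $k\in\mathbb Z$, where $k$ is required to be odd if $j>N$. We call $j=j(I)$ the \textit{generation} of $I$. Let $I^-$ and $I^+$ be the left and right halves of $I$, and put
\[
w_I=w(k2^{-j}),\qquad\chi_I(y)=(1-|2^jy-k|)_+,\qquad\omega_j=\min\{1,2^{-\kappa(j-N)}\}.
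\]
For a bounded continuous function $v$, define $c_I=\langle v\rangle_{I^+}-\langle v\rangle_{I^-}$ and
\begin{gather*}
\calE=\sum_{I\in\mathcal I}\omega_{j(I)}w_Ic_I^2,\qquad Y=\int_\R wv^2\,\ud y,\\
\Gamma(y)=\sum_{I\in\mathcal I}\omega_{j(I)}w_I\chi_I(y)^2,\qquad
g(y)=\sum_{I\in\mathcal I}\omega_{j(I)}w_Ic_I\chi_I(y).
\end{gather*}
Let $\calE'$ be defined like $\calE$, with $\kappa/2$ in place of $\kappa$.
\end{definition}

\begin{lemma}\label{L:Energy}
There is $C=C(r,D)$ such that $C^{-1}Nw\le\Gamma\le CNw$. If $v$ is uniformly H\"older continuous of every order below $1/2$, then $\calE\le\calE'<\infty$. Moreover, with $C$ now depending also on $N$,
\begin{align}\label{E:EY}
\calE\le CY\quad\text{under (S)},\qquad\qquad
\calE^{2r+1}\le C(\calE')^{2r}\,Y\quad\text{under (B)}.
\end{align}
\end{lemma}

The Cauchy--Schwarz inequality gives $g^2\le\Gamma\calE\le CNw\calE$. The next lemma improves $N$ to $\log N$ on average, and it is the core of the paper.

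\begin{lemma}\label{L:Key}
Let $\vartheta$ be moderate, and let $s$ be a measurable function with
$K^{-2}\vartheta\,\phi(|v|)^2\le s\le K^2\vartheta\,\phi(|v|)^2$. If $\calE<\infty$, then
\[
\int_\R sg^2\,\ud y\le C(\log N)\,\calE\int_\R ws\,\ud y,\qquad C=C(r,D,K).
\]
\end{lemma}

We apply this to the profile of the solution. A \textit{window} is an increasing $C^1$ bijection $\psi$ from $\R$ onto a bounded interval $J$, such that $\psi'$ is bounded and moderate. Let $b_0\le\zeta$ be bounded $(\calG_b)$-stopping times with $b_0+\inf J\ge0$. For $b\ge b_0$ put $V(y,b)=U(\psi(y),b)$. Write $\calE(b)$, $\calE'(b)$ and $Y(b)$ for the functionals of $V(\cdot,b)$, and define
\[
\nu(b)=\int_\R w\,\psi'\rho(V(y,b))^2\,\ud y,\qquad
A(b)=\int_{b_0}^b\nu(b')\,\ud b',\qquad
S_\alpha=\inf\{b\ge b_0:A(b)\ge\alpha\}.
\]

\begin{proposition}\label{P:Clock}
Let $\rho$ be globally Lipschitz, and suppose that~\eqref{E:Comp} holds at $z=V(y,b)$ for all $y$ and all $b\in[b_0,\zeta)$. Given $q_0\ge1$, one can choose $N=N(q_0,r,D,K)$ so that the following statements hold for all $\alpha,\alpha_0>0$.
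\begin{enumerate}[(i)]
\item For every stopping time $S\in[b_0,\zeta]$ and every $q\in(0,q_0]$,
\[
\E\big[\calE(S)^{-q};\,A(S)\ge\alpha\big]\le\alpha^{-q}.
\]
\item Almost surely,
\[
(\zeta-S_{\alpha_0})_+=\int_{\alpha_0}^\infty\frac{1_{\{S_\alpha<\zeta\}}}{\nu(S_\alpha)}\,\ud\alpha .
\]
\item For $p\ge1$, $\E[\calE'(S_\alpha\wedge\zeta)^p\mid\calG_{b_0}]\le C(\calE'(b_0)+\alpha)^p$, where $C=C(p,N,r,D)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{L:ODE}
Let $m\ge0$ be locally bounded and measurable. Suppose that, for some $m_0,\Lambda>0$,
\[
m(t)\le m_0+\Lambda^2\int_0^t(t-s)\,\phi\big(\sqrt{m(s)}\big)^2\,\ud s\qquad\text{for all }t .
\]
Then $\int_{\sqrt{m_0}}^{\sqrt{m(t)}}\ud z/\phi(z)\le\Lambda t$.
\end{lemma}

Under (S) we have $\phi(z)\le\phi(y)(1+z/y)$ for all $y>0$. Taking $y=\|X\|_p$ shows that
\begin{align}\label{E:Jensen}
\|\phi(|X|)\|_p\le2\phi(\|X\|_p)\qquad\text{for every random variable $X$ and }p\ge1 .
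\end{align}

\subsection{Proof of the growth bounds---Theorem~\ref{T:Growth}}\label{SS:Growth}

Steps 1--4 prove part (i), and Step 5 proves part (ii). In Steps 1--4, the constants $c$ and $C$ depend only on $K$, and we use Proposition~\ref{P:Clock} with $q_0=2$.

\medskip\noindent\textbf{Step 1. Normalization.}
With $\ell=Z/\phi(Z)$, the field $u(\ell t,\ell x)/Z$ solves~\eqref{E:SWE} with a new white noise and the coefficient $\rho(Zz)/\phi(Z)$. So we may assume that $Z=1$, $\phi(1)=1$ and $\epsilon\le1/2$. By Lemma~\ref{L:Basic}(iv), we may also take $\rho$ constant on each of the half-lines $\pm z\ge1$, and $\phi=1$ on $[1,\infty)$. Then $|\rho|\le K$. The function $\ell(z)=z/\phi(z)$ is nondecreasing, and $z\le\ell(z)\le1$ on $(0,1]$.

Let $M$ be a large parameter, and put
\[
T=1+\int_\epsilon^1\frac{\ud z}{\phi(z)},\qquad R=M^2T,\qquad n_0=M+2\log T,\qquad
\mathcal D=\{a+b\ge0,\ a\le R,\ b\le R\}.
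\]
Note that $\mathcal D=\Delta(\sqrt8R)$ and $T\le3\int_\epsilon^1\ud z/\phi$. It therefore suffices to show that
\begin{align}\label{E:Goal}
\P\big(\max\nolimits_{\mathcal D}|U|<1\big)\le C/M\qquad\text{for all }M\ge C .
\end{align}
For large $M$ we have $e^{n_0}\ge R^2$.

We measure distances in the maximum norm. Let $\Omega_0$ be the event that
$|U(P)-U(P')|\le e^{n_0}|P-P'|^{1/4}$ for all $P,P'\in\mathcal D$ with $|P-P'|\le1$. The backward cones of $P$ and $P'$ differ by a set of area at most $CR|P-P'|$. Hence $\|U(P)-U(P')\|_{12}\le C(R|P-P'|)^{1/2}$. Kolmogorov's theorem, applied on $CR^2$ squares of bounded size, gives
\[
\P(\Omega_0^c)\le CR^8e^{-12n_0}\le C/M .
\]
On $\Omega_0$, for $P\in\mathcal D$ and $z\in(0,1]$,
\begin{align}\label{E:Seed}
|U(P)|\ge z\quad\Longrightarrow\quad|\rho(U)|\ge\frac z{2K}\ \text{ on }\ \big\{P'\in\mathcal D:|P'-P|\le(ze^{-n_0}/2)^4\big\}.
\end{align}

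\medskip\noindent\textbf{Step 2. The solution does not become too small.}
Let $\eta=\epsilon e^{-n_0}$. Take $b_0=0$, $\zeta=R/2$, $w=e^{-|y|}$, and the window onto $(0,1)$ with $\psi'=\frac12e^{-|y|}$. Then $w(\psi^{-1}(a))=2a$ for $a\le1/2$.

We apply~\eqref{E:Seed} at $P=(0,0)$, where $U=\epsilon$. With $d=\eta^4/16$, it gives
\[
A(R/2)\ge cd^3\epsilon^2\ge\eta^{15}\qquad\text{on }\Omega_0 .
\]
By Proposition~\ref{P:Clock}(i) with $q=2$,
\[
\P\big(\calE(R/2)<\eta^{16},\ A(R/2)\ge\eta^{15}\big)\le\eta^2 .
\]
By~\eqref{E:EY}, $\calE\le C\sup|V|^2$. Consequently, the event
\[
\Omega_1=\Omega_0\cap\Big\{\max_{|a|\le1}|U(a,R/2)|\ge\eta^9\Big\}
\]
has probability at least $1-C/M$.

\medskip\noindent\textbf{Step 3. A ladder of levels.}
For $k\ge0$ put
\[
n_k=2^kn_0,\qquad z_k=e^{n_0-n_k},\qquad\ell_k=\ell(z_k).
\]
Thus $z_0=1$. Let $k_*$ be the first index with $z_{k_*}\le\eta^9$. Since $\ell$ is nondecreasing, $n_k\ell_k\le2\int_{z_k}^{z_{k-1}}\ell(z)\,\ud z/z$ for $k\ge1$. Substituting $z=y^9$ and using monotonicity again, we get
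\begin{align}\label{E:Sum}
\sum_{k<k_*}n_k\ell_k\le n_0+2\int_{\eta^9}^1\ell(z)\frac{\ud z}z
\le n_0+18\int_\eta^1\ell(y)\frac{\ud y}y\le n_0+18(T+n_0)\le CMT .
\end{align}
Set $a_{k_*}=1$ and $\tau_{k_*}=R/2$. For $k=k_*-1,\dots,0$, define
\[
a_k=a_{k+1}+(30n_k+2)\ell_k,\qquad
\tau_k=\inf\Big\{b\ge\tau_{k+1}:\max_{|a|\le a_k}|U(a,b)|\ge z_k\Big\}\wedge R .
\]
By~\eqref{E:Sum}, $a_0\le R/2$ for large $M$. All the points involved therefore lie in $\mathcal D$.

In Step 4 we find random variables $D_k\ge0$ such that
\begin{align}\label{E:Stage}
\E D_k\le Cn_k\ell_k\qquad\text{and}\qquad\tau_k-\tau_{k+1}\le\ell_k+D_k\quad\text{on }\Omega_1 .
\end{align}
If $\max_{\mathcal D}|U|<1$, then $\tau_0=R$. On $\Omega_1$ this forces $\sum_k(\ell_k+D_k)\ge R/2=M^2T/2$. So~\eqref{E:Goal} follows from~\eqref{E:Sum} and Markov's inequality.

\medskip\noindent\textbf{Step 4. Proof of~\eqref{E:Stage}.}
Fix $k<k_*$. Let $b_0=\tau_{k+1}$, $\zeta=\tau_k$, $L=30n_k$ and $y_0=1+a_{k+1}/\ell_k$. Take
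\[
w(y)=e^{-(|y|-y_0)_+},\qquad\psi(0)=0,\qquad\psi'(y)=\ell_k\,e^{-(|y|-y_0-L)_+}.
\]
The range of $\psi$ is $(-a_k,a_k)$. Define $D_k=(\zeta-S_{\alpha_0})_+$ with $\alpha_0=e^{-L}$.

For $b\in[b_0,\zeta)$ we have $|V|<z_k\le1$, and hence $|\rho(V)|\ge|V|/(K\ell_k)$. Suppose that $Y>0$, and let $L'=\max\{L,\log(4/Y)\}$. The region $|y|>y_0+L'$ contributes at most $2e^{-L'}\le Y/2$ to $Y$. On its complement, $\psi'\ge\ell_ke^{L-L'}$. Thus $\nu\ge c\ell_k^{-1}\min\{Y,e^LY^2\}$, and~\eqref{E:EY} gives
\[
1/\nu\le C\ell_k\big(\calE^{-1}+e^{-L}\calE^{-2}\big).
\]
Also $A(\zeta)\le K^2R^2\le e^{2n_0}$. By parts (i) and (ii) of Proposition~\ref{P:Clock},
\[
\E D_k\le C\ell_k\int_{e^{-L}}^{e^{2n_0}}\big(\alpha^{-1}+e^{-L}\alpha^{-2}\big)\,\ud\alpha\le Cn_k\ell_k .
\]

Now work on $\Omega_1$. Let $d=(e^{-2n_k-n_0}/2)^4$, so that $e^{-12n_k}/16\le d\le z_k\le\ell_k$. If $\tau_{k+1}+d>R$, the second inequality in~\eqref{E:Stage} is trivial. Otherwise $|U(a,\tau_{k+1})|\ge z_{k+1}\ge e^{-2n_k}$ for some $|a|\le a_{k+1}$. The weight equals $1$ on $\psi^{-1}([a-d,a+d])$. So~\eqref{E:Seed} yields
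\[
A(b_0+d)\ge cd^2e^{-4n_k}\ge ce^{-28n_k}\ge\alpha_0 .
\]
Hence $S_{\alpha_0}\le\tau_{k+1}+\ell_k$. This proves~\eqref{E:Stage}, and with it part (i).

\medskip\noindent\textbf{Step 5. Proof of part (ii).}
The law of $u(t,x)$ does not depend on $x$. For $p\ge2$ let $m(t)=\|u(t,0)\|_p^2$. The Burkholder--Davis--Gundy and Minkowski inequalities, together with~\eqref{E:Jensen}, give
\begin{align}\label{E:Upper}
m(t)\le2+Cp\int_0^t(t-s)\,\phi\big(\sqrt{m(s)}\big)^2\,\ud s .
\end{align}
By Lemma~\ref{L:ODE}, $\Phi(\|u(t,0)\|_p)\le C(1+\sqrt p\,t)$.

By (S), $\Phi(\infty)=\infty$. For $z\ge2$ we also have
\[
\Phi(2z)-\Phi(z)\le z/\phi(z)\le2\big(\Phi(z)-\Phi(z/2)\big),
\]
so $\Phi(2z)\le3\Phi(z)$. Multiplying a large argument of $\Phi$ by a constant thus changes $\Phi$ by a bounded factor.

The upper bound on $u^*(t)$ now follows from Lemma~\ref{L:Basic}(iii) and Markov's inequality. The lower bound on $u^*(t)$ is~\eqref{E:Hit} with $Z=\Phi^{-1}(t/C)$. Finally, take $\delta=1/2$ in~\eqref{E:Hit}. Lemma~\ref{L:Basic}(iii) then gives $\|u(t,0)-1\|_p\ge c_p(Z-1)$ for every $p>1$, which is the lower bound on the moments.\qed

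\subsection{Proof of the uniqueness criterion---Theorem~\ref{T:Unique}}\label{SS:Unique}

\noindent\textbf{Part (i).}
Let $u$ and $u'$ be two solutions with the same noise, filtration and data. For the first assertion, take $u'=0$. In both cases $|\rho(u)-\rho(u')|\le K\phi(|u-u'|)$.

Fix a cone $\Delta(T)$. Let $\tau$ be the first time at which $|u-u'|$ reaches $1$ in this cone, and put
\[
m(t)=\sup_{|x|\le T-t}\E\big[|u-u'|^2(t,x);\,t\le\tau\big]\le1 .
\]
By the It\^o isometry and~\eqref{E:Jensen}, $m$ satisfies the hypothesis of Lemma~\ref{L:ODE} on $[0,T]$, with a fixed $\Lambda$ and every $m_0>0$. Letting $m_0\to0$ gives $m=0$. By continuity, $u=u'$ on $\Delta(T)$.

\medskip\noindent\textbf{Part (ii).}
Let $\rho_\epsilon$ be the piecewise linear function that agrees with $\rho$ at $0$ and on a finite partition of $\{\epsilon\le|z|\le1/\epsilon\}$, and is constant beyond $\pm1/\epsilon$. Choose the partition so fine that $|\rho_\epsilon-\rho|\le\epsilon|\rho|$ on that set. Then $\rho_\epsilon$ is Lipschitz, and $\rho_\epsilon\to\rho$ locally uniformly. For $\epsilon\le1/2$, it satisfies Hypothesis~\ref{H:rho} and (S), with the constant $2K$ and the function
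\[
\phi_\epsilon(z)=\min\{z\phi(\epsilon)/\epsilon,\ \phi(z),\ \phi(1/\epsilon)\}.
\]

Let $u^\epsilon$ be the solution with coefficient $\rho_\epsilon$, $\mu_0\equiv\epsilon$ and $\mu_1\equiv0$. We have $|\rho_\epsilon(z)|\le C(1+|z|)$ uniformly in $\epsilon$. So all moments of $u^\epsilon$ are bounded on bounded time intervals, uniformly in $\epsilon$. By Kolmogorov's criterion, the pairs $(u^\epsilon,W)$ are tight for locally uniform convergence.

Let $(u,W)$ be a limit point. The usual argument for weak existence applies (compare~\cite{Shi94}). Future increments of $W$ remain independent of the past of $(u,W)$. The stochastic integrals converge because $\rho_\epsilon(u^\epsilon)\to\rho(u)$ locally uniformly, with bounded moments. Thus $u$ solves~\eqref{E:Mild} with $\calJ_0=0$. Its law is invariant under spatial shifts.

Fix $\delta\in(0,1)$ and $Z>0$. For small $\epsilon$ we have $\phi_\epsilon=\phi$ on $[\epsilon,Z]$. By~\eqref{E:Hit}, with $C=C(\delta,K)$,
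\[
\P\left((u^\epsilon)^*\Big(C\int_0^Z\frac{\ud z}{\phi(z)}\Big)\ge Z\right)\ge1-\delta .
\]
The event is closed, so the same bound holds for $u$. Letting $Z\to0$ and then $\delta\to0$, we get $u^*(t)>0$ almost surely for each $t>0$. By shift invariance, the same holds for all cones with rational apex, and hence for all cones.\qed

\subsection{Proof of the blow-up criterion---Theorem~\ref{T:Blow}}\label{SS:Blow}

Let $\lambda(z)=\inf_{z'\ge z}\phi(z')/z'$ for $z>0$. This function is positive and nondecreasing, and it equals $\phi(z)/z$ for $z\ge1$. By~\eqref{E:Doubling},
\begin{align}\label{E:Lambda}
\lambda(\theta z)\le C\theta^{r/2}\lambda(z),\qquad\theta\ge1,\ z>0 .
\end{align}
Steps 1--3 prove part (ii), and Step 4 proves part (i).

\medskip\noindent\textbf{Step 1. The window.}
Fix $(a_0,b_0)$ with $a_0+b_0>0$, and a bounded open interval $J\ni a_0$ with $b_0+\inf J\ge0$. Take $w=e^{-2|y|}$, and let $\psi$ be the window onto $J$ with
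\[
\psi'(y)=c_J/\lambda(e^{|y|/2}).
\]
Such a constant $c_J>0$ exists precisely because $\int_1^\infty\ud z/\phi(z)<\infty$. By~\eqref{E:Lambda}, $\psi'$ is moderate.

Let $U_M$ be the field $u_M$ in characteristic coordinates. We apply Proposition~\ref{P:Clock} to $U_M$, with $q_0=(r+2)(2r+1)$ and
\[
\zeta=\zeta_M=\inf\Big\{b\ge b_0:\max_{a\in\bar J}|U_M(a,b)|\ge M\Big\}\wedge(b_0+M).
\]
The truncation of $\rho$ is inactive in the window before $\zeta_M$. No constant below depends on $M$.

\medskip\noindent\textbf{Step 2. The time spent in the window is bounded.}
Let $b\in[b_0,\zeta_M)$. The set where $|V|<\frac12\sqrt Y e^{|y|/2}$ contributes at most $Y/2$ to $Y$. Off this set, \eqref{E:Lambda} gives the two bounds
\[
\lambda(|V|)\ge c\lambda(\sqrt Y),\qquad
\lambda(|V|)\ge c(Y\wedge1)^{r/4}\lambda(e^{|y|/2}).
\]
We multiply them and use $\phi(|V|)\ge|V|\lambda(|V|)$. The factor $\lambda(e^{|y|/2})$ cancels against $\psi'$, and we obtain
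\[
\nu\ge c\,\Theta(Y),\qquad\Theta(Y):=Y\lambda(\sqrt Y)\,(Y\wedge1)^{r/4}.
\]
The function $\Theta$ is nondecreasing, and $\Theta(\theta Y)\le C\theta^{1+r/2}\Theta(Y)$ for $\theta\ge1$. Together with~\eqref{E:EY}, this shows that for every $\alpha>0$,
\[
\frac1\nu\le\frac C{\Theta(\alpha)}\Big(1+\frac\alpha Y\Big)^{1+r/2}
\le\frac C{\Theta(\alpha)}\bigg(1+\Big(\frac\alpha\calE\Big)^{q_0/2}\Big(\frac{\calE'}\alpha\Big)^{r(r+2)}\bigg).
\]

Fix $\alpha_0,H>0$ and let $\alpha\ge\alpha_0$. Evaluate this bound at $S_\alpha$, on the event $\{S_\alpha<\zeta_M,\ \calE'(b_0)\le H\}$. By the Cauchy--Schwarz inequality and parts (i) and (iii) of Proposition~\ref{P:Clock}, its expectation is at most $C(\alpha_0,H)/\Theta(\alpha)$. Part (ii) of the proposition then gives
\begin{align}\label{E:Finite}
\E\big[(\zeta_M-S_{\alpha_0})_+;\ \calE'(b_0)\le H\big]
\le C(\alpha_0,H)\int_{\alpha_0}^\infty\frac{\ud\alpha}{\Theta(\alpha)}<\infty .
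\end{align}
The integral converges because $\int_1^\infty\ud\alpha/\Theta(\alpha)=2\int_1^\infty\ud z/\phi(z)$.

\medskip\noindent\textbf{Step 3. Conclusion of part (ii).}
On $\{T_*=\infty\}$, the fields $U_M$ eventually coincide on each compact set with a continuous field $U$. In particular $\zeta_M\to\infty$.

Suppose in addition that $U(a_0,b_0)\ne0$. By continuity, there is a rational $\alpha_0>0$ such that $S_{\alpha_0}\le b_0+1$ for all large $M$. By Lemmas~\ref{L:Basic}(i) and~\ref{L:Energy}, there is an integer $H$ such that $\calE'(b_0)\le H$ for all large $M$. Fatou's lemma and~\eqref{E:Finite} therefore show that
\[
\P\big(T_*=\infty,\ U(a_0,b_0)\ne0\big)=0 .
\]

Letting $(a_0,b_0)$ range over the rational points, we see that $u\equiv0$ almost surely on $\{T_*=\infty\}$. On this event~\eqref{E:Mild} becomes
$\calJ_0(t,x)+\frac12\rho(0)W(\Delta(t,x))=0$ for all rational $(t,x)$. Since $\calJ_0\not\equiv0$, this has probability zero.

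\medskip\noindent\textbf{Step 4. Proof of part (i).}
Fix $T>0$ and $p=r+2$. Given $\Lambda,M_0\ge1$, let $M(t)$ solve $M'=\Lambda\phi(M)$ with $M(0)=M_0$. It is finite for all $t$, because $\int_1^\infty\ud z/\phi(z)=\infty$.

Let $v$ solve~\eqref{E:SWE} with the coefficient $\rho((-M(t))\vee z\wedge M(t))$. This coefficient is bounded by $K\lambda(M(t))(1+|z|)$. Put $m(t)=\sup_{|x|\le3T-t}(1+\|v(t,x)\|_p)^2$. As in~\eqref{E:Upper},
\[
m(t)\le f(t):=C_T+\Lambda^2\int_0^t(t-s)\lambda(M(s))^2m(s)\,\ud s,
\]
provided that $\Lambda=\Lambda(p,K)$ is large enough. We fix such a $\Lambda$. Then $f''\le\Lambda^2\lambda(M)^2f$ and $f'(0)=0$. Multiply by $f'$ and integrate. Since $\lambda(M(t))$ is nondecreasing, we get $f'/f\le\Lambda\lambda(M)=M'/M$. Hence $\|v(t,x)\|_p^2\le C_TM(t)$ on $\Delta(3T)$.

Define $t_k$ by $M(t_k)=M_k:=2^kM_0$, and let $h_k=(t_{k+2}-t_{k+1})\wedge T$. By~\eqref{E:Doubling}, $h_k\ge cM_k^{-r/2}$. The set $\Delta(T)\cap\{t\le t_{k+1}\}$ is covered by $CM_k^{r/2}$ backward cones in $\Delta(3T)$ with apex at time $(t_{k+1}\wedge T)+h_k\le t_{k+2}$. By Lemma~\ref{L:Basic}(iii), the probability that $|v|$ reaches $M_k$ on this set is at most
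\[
CM_k^{r/2}M_k^{-p/2}=C/M_k .
\]
Summing over $k$, we find that $|v|<M(t)$ throughout $\Delta(T)$ with probability at least $1-C/M_0$. On this event $T_*\ge T$, by Lemma~\ref{L:Basic}(iv). Now let $M_0\to\infty$ and then $T\to\infty$.\qed

\subsection{Proofs of technical lemmas}\label{SS:LemmaProofs}

\begin{proof}[Proof of Lemma~\ref{L:Basic}]
Picard iteration shows that $u(t,x)$ depends only on the noise in $\Delta(t,x)$, and that its moments are locally bounded; see~\cite[Chapter 3]{Wal86}. This gives adaptedness, and Kolmogorov's theorem gives the H\"older continuity.

The integral of $\rho(U)$ over a rectangle in the $(a,b)$-plane is the $L^2$ limit of sums $\sum_Q\rho(U(P_Q))B(Q)$. Here $Q$ ranges over small rectangles and $P_Q$ is the earliest corner of $Q$. These sums are elementary integrals for the time filtration, for $(\calG_b)$, and for the two-parameter filtration of the noise. Since $\calJ_0$ is a function of $a$ plus a function of $b$, part (ii) follows. It also follows that $u-\calJ_0$ is a two-parameter martingale, so (iii) is Cairoli's maximal inequality~\cite{CW75}. Part (iv) is the Gronwall proof of uniqueness, stopped at the first time at which $|u|=M(t)$ in the cone.
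\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Energy}]
Each point lies in at most two intervals of each generation, and $w_I$ is comparable to $w$ on $I$. For $j\le N$ we have $\sum_{j(I)=j}\chi_I=1$, so $\sum_{j(I)=j}\chi_I^2\in[1/2,1]$. Since $\sum_{j>N}\omega_j\le C$, the bounds on $\Gamma$ follow.

If $v$ is $\theta$-H\"older, then $\sum_{j(I)=j}w_Ic_I^2\le C2^{j(1-2\theta)}$. Taking $1-2\theta<\kappa/2$ gives $\calE'<\infty$.

Since $c_I^2\le4\langle v^2\rangle_I$, the generations $j\le i$ contribute at most $C2^iY$ to $\calE$. Suppose first that $\kappa=1$. For $j(I)>N$, the number $\omega_{j(I)}c_I^2$ is $2^{N+1}$ times the square of the Haar coefficient of $v$ on $I$. By Bessel's inequality on each unit interval, these generations contribute at most $C2^NY$. This proves~\eqref{E:EY} under (S).

Now let $\kappa=1/r$ and $0<\calE\le\calE'<\infty$. For $i\ge N$, the generations $j>i$ contribute at most $2^{-(i-N)/(2r)}\calE'$. Take the least $i\ge N$ for which this is at most $\calE/2$. Then $2^i\le C(\calE'/\calE)^{2r}$ and $\calE\le C2^iY$.
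\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Key}]
We may assume that $\calE>0$. Constants in this proof do not depend on $N$. Put $\nu=\int ws$ and $n=\lceil(2r+9)\log_2N\rceil$.

Call $I$ \textit{heavy} if $j(I)\le N$ and $w_Ic_I^2\ge\calE/N^2$. There are at most $N^2$ heavy intervals. Let $E$ be the set of points that lie in two heavy intervals whose generations differ by at least $n$.

\medskip\noindent\textbf{Step 1. The bound off $E$.}
We split the sum defining $g(y)$ into three parts.
\begin{itemize}
\item The generations $j>N$ contribute at most $C\sqrt{w(y)\calE}$, by the Cauchy--Schwarz inequality.
\item In each generation $j\le N$, the intervals that are not heavy contribute at most $C\sqrt{w(y)\calE}/N$.
\item If $y\notin E$, at most $2n$ heavy intervals contain $y$. By the Cauchy--Schwarz inequality, they contribute at most $C\sqrt{nw(y)\calE}$.
\end{itemize}
Thus $g^2\le Cnw\calE$ off $E$. Since $g^2\le CNw\calE$ everywhere, it remains to prove that
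\begin{align}\label{E:Bad}
\int_Ews\le C\nu/N .
\end{align}

Let $I$ be heavy, of generation $j\le N-n$. Let $E_I$ be the part of $I$ covered by heavy intervals of generation at least $j+n$. Then $|E_I|\le N^22^{-n}|I|$, and $E$ is contained in the union of the sets $E_I$. We fix one such $I$.

\medskip\noindent\textbf{Step 2. The size of $v$ on $I$.}
Put $\beta=(\calE/w_I)^{1/2}$ and $\mu=\langle|v|\rangle_I$. Because $I$ is heavy,
\[
\mu\ge|c_I|/2\ge\beta/(2N).
\]
Write $\|\cdot\|$ for the $L^r$ norm with respect to normalized Lebesgue measure on $I$. Let $v_i$ be obtained by averaging $v$ over the dyadic intervals of length $2^{-i}$.

For $i>j$, the interval $I$ is a disjoint union of dyadic intervals $I'\in\mathcal I$ of generation $i$. On each of them $|v_i-v_{i-1}|=|c_{I'}|/2$. Since $w$ is moderate,
\begin{align}\label{E:Local}
\sum_{I'\subset I}\omega_{j(I')}c_{I'}^2\le C\beta^2 .
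\end{align}
In particular $|v_i-v_{i-1}|\le C\beta$ on $I$ for $j<i\le N$. As $|v_j|\le2\mu$ on $I$ and $n\le N$, we get
\begin{align}\label{E:Coarse}
|v_{j+n}|\le2\mu+Cn\beta\le CN^2\mu\qquad\text{on }I .
\end{align}

We claim that
\begin{align}\label{E:Fine}
\|v-v_{j+n}\|\le C2^{-n/r}\beta\le CN2^{-n/r}\mu .
\end{align}
If $\kappa=1/r$, then~\eqref{E:Local} and $r\ge2$ give
\[
\|v_i-v_{i-1}\|\le C\beta\,2^{-(i-j)/r}\,2^{(i-N)_+/(2r)} .
\]
Summing over $i>j+n$, and recalling that $j+n\le N$, proves the claim. If $\kappa=1$ and $r=2$, the differences $v_i-v_{i-1}$ are orthogonal on $I$. Moreover $2^{-(i-j)}\le2^{-n}\omega_i$ for $i>j+n$. The claim again follows from~\eqref{E:Local}.

\medskip\noindent\textbf{Step 3. The set $E_I$ carries little noise.}
Let $\vartheta_I$ be the value of $\vartheta$ at the center of $I$. By~\eqref{E:Coarse} and~\eqref{E:Fine}, $\langle v^2\rangle_I\le CN^4\mu^2$. The Paley--Zygmund inequality shows that $|v|\ge\mu/2$ on a subset of $I$ of measure at least $cN^{-4}|I|$. Since $\phi$ is nondecreasing and satisfies~\eqref{E:Doubling},
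\[
\int_Is\ge c\,\vartheta_I\phi(\mu)^2N^{-4}|I| .
\]
In the other direction, $\phi(|v|)^2\le D\phi(\mu)^2(1+|v|/\mu)^r$. By~\eqref{E:Coarse} and~\eqref{E:Fine},
\[
\int_{E_I}s\le C\vartheta_I\phi(\mu)^2\big(N^{2r}|E_I|+N^r2^{-n}|I|\big)
\le C\vartheta_I\phi(\mu)^2N^{2r+2}2^{-n}|I| .
\]
Therefore $\int_{E_I}ws\le CN^{2r+6}2^{-n}\nu$. Summing over at most $N^2$ intervals gives~\eqref{E:Bad}, by the choice of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Clock}]
Average the identity of Lemma~\ref{L:Basic}(ii) over $a_1\in\psi(I^-)$ and $a_2\in\psi(I^+)$, uniformly in the variable $y$. The stochastic Fubini theorem gives
\[
c_I(b)=c_I(b_0)+\int_{b_0}^b\int_J\chi_I(\psi^{-1}(a))\,\rho(U(a,b'))\,B(\ud a,\ud b').
\]
Put $s=\psi'\rho(V)^2$, so that $\nu=\int ws$. By Lemmas~\ref{L:Basic}(i) and~\ref{L:Energy}, $\calE(b_0)\le\calE'(b_0)<\infty$. The family $((\omega_{j(I)}w_I)^{1/2}c_I)_{I\in\mathcal I}$ is a continuous $\ell^2$-valued local martingale. Its scalar quadratic variation has density $\int\Gamma s\le CN\nu$. The same holds with $\kappa/2$ in place of $\kappa$. The Burkholder--Davis--Gundy inequality in $\ell^2$ then proves (iii).

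By It\^o's formula,
\[
\ud\calE=\Big(\int\Gamma s\Big)\ud b+\ud\mathcal M,\qquad
\ud\langle\mathcal M\rangle=4\Big(\int sg^2\Big)\ud b,
\]
for a local martingale $\mathcal M$. Let $X=\calE+\varepsilon$ with $\varepsilon>0$. Apply Lemma~\ref{L:Energy}, and Lemma~\ref{L:Key} with $\vartheta=\psi'$. On $[b_0,\zeta)$, the drift of $X^{-q}$ is at most
\[
-qX^{-q-1}\nu\,\big[cN-C(q+1)\log N\big].
\]
Choose $N$ so that the bracket is at least $1$ for $q=q_0$. Then $X^{-q}$ is a bounded supermartingale on $[b_0,\zeta]$. Moreover, the drift of $A^{q+1}X^{-q}$ is at most
\[
\big[(q+1)(A/X)^q-q(A/X)^{q+1}\big]\nu\le\nu .
\]
Since $A(b_0)=0$, it follows that $\E[(A^{q+1}X^{-q})(S_\alpha\wedge S)]\le\alpha$. Hence
\[
\E\big[X(S)^{-q};\,S_\alpha\le S\big]\le\E\big[X(S_\alpha)^{-q};\,S_\alpha\le S\big]\le\alpha^{-q}.
\]
Letting $\varepsilon\to0$ proves (i).

Apply (i) to the minimum of $\zeta$ and the first zero of $\calE$ after $S_{\alpha_0}$. This shows that $\calE>0$ on $[S_{\alpha_0},\zeta)$ almost surely. There $V(\cdot,b)\not\equiv0$, so the continuous function $\nu$ is positive. The substitution $\alpha=A(b)$ gives (ii).
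\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ODE}]
Let $f(t)$ be the right-hand side of the assumed inequality. Then $f'\ge0$, $f'(0)=0$ and $f''\le\Lambda^2\phi(\sqrt f)^2$ almost everywhere. Multiplying by $f'$ and integrating gives $(f')^2\le2\Lambda^2f\phi(\sqrt f)^2$. Thus $(\sqrt f)'\le\Lambda\phi(\sqrt f)$, and the claim follows because $m\le f$.
\end{proof}

\section{Examples}\label{S:Examples}

In I and II we take $\mu_0\equiv1$ and $\mu_1\equiv0$. These two families of coefficients come from~\cite{CX23}. The notation $f\asymp g$ means that $f/g$ stays between two positive constants for large values of the variable.

\paragraph{I. Power growth}
Let $\rho(z)=|z|/(1+|z|)^{1-\alpha}$ with $\alpha\in[0,1)$. Then $\Phi(z)\asymp z^{1-\alpha}$, and Theorem~\ref{T:Growth} gives
\[
\|u(t,x)\|_p\asymp t^{1/(1-\alpha)}\qquad\text{for all }p>0 .
\]
The range $p\le1$ follows from the range $p>1$ by H\"older's inequality. The maximum $u^*(t)$ has the same order in probability.

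\paragraph{II. Nearly linear growth}
Let $\rho(z)=|z|[\log(e+z^2)]^{-\beta}$ with $\beta>0$. Condition (S) holds with $\phi(z)=z[\log(e^{1+\beta}+z)]^{-\beta}$, and $\Phi(z)\asymp(\log z)^{1+\beta}$. Hence
\[
\log\|u(t,x)\|_p\asymp t^{1/(1+\beta)}\qquad\text{for all }p>1,
\]
and $\log u^*(t)$ has the same order in probability. The bound~\eqref{E:CX} gives only the exponent $1/\beta$.

\paragraph{III. Pure powers}
Let $\rho(z)=|z|^\gamma$. For $0<\gamma<1$, there is a nonzero solution with zero data. For $\gamma>1$, every nonzero choice of data, however small, leads to blow-up almost surely.

Blow-up also occurs on a circle. For $\gamma>1$, $\mu_0\equiv Z$ and $\mu_1\equiv0$, scaling shows that $Z^{\gamma-1}T_*$ has a law independent of $Z$. On a cone whose base is shorter than the circle, the periodic solution has the same law as the solution on $\R$. So the periodic solution blows up with probability tending to one as $Z\to\infty$.

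\paragraph{IV. Logarithmic thresholds}
Let $\beta>0$. For $\rho(z)=|z|[\log(e+1/|z|)]^\beta$, pathwise uniqueness holds if and only if $\beta\le1$. For $\rho(z)=|z|[\log(e+|z|)]^\beta$ and nonzero data, the solution is global if $\beta\le1$, and it blows up almost surely if $\beta>1$.

\end{document}
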